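\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Classification of universal operator algebras]%
{A short proof of the classification of\\
universal operator algebras with homogeneous relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Davidson--Ramsey--Shalit
classification of the universal operator algebras of row contractions with
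homogeneous polynomial relations. Up to isometric isomorphism these algebras
are classified by their subproduct systems. For radical commutative relations
they are classified, up to algebraic isomorphism, by their zero sets in the
unit ball modulo linear maps. The second statement is proved for all
varieties, the generality first reached by Hartz. Its difficult step, the
closedness of finite sums of Fock spaces, is obtained from a one-page
estimate for tensor powers of projections.
\end{abstract}

\maketitle

\section{Introduction}

The question behind this paper is: \emph{how much of a system of homogeneous
polynomial equations
\begin{equation}\label{eq:relations}
 q(x_1,\ldots,x_d)=0, \qquad q\in I,
\end{equation}
can be recovered from the operator algebra of its universal solution?}
Here $I$ is a homogeneous ideal, in commuting or noncommuting variables, and
the solutions are required to be row contractions. The universal solution is
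a compression of the creation operators on Fock space
\cite{Arv98,Popescu06,ShalitSolel}. The norm closed unital algebra that it
generates is denoted by $\cA_I$, or by $\cA_X$ if $X$ is the subproduct system
of $I$.

Davidson, Ramsey and Shalit \cite{DRS} gave an answer in two parts. First,
$\cA_X$ and $\cA_Y$ are isometrically isomorphic exactly when $X$ and $Y$ are
isomorphic \cite[Theorems 4.8 and 8.2]{DRS}. Second, for radical ideals in
commuting variables, $\cA_I$ and $\cA_J$ are isomorphic as algebras exactly
when a pair of linear maps gives mutually inverse bijections between the zero
sets of $I$ and $J$ in the closed unit ball \cite[Theorem 8.5]{DRS}. They
proved the second part for a class of varieties that they called tractable,
and conjectured it in general.

The hard point in the second part is to show that a linear map which preserves
lengths on a variety has uniformly bounded tensor powers on the associated
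Fock space. This is done in \cite{DRS} by a case analysis of configurations of
subspaces. Hartz \cite{Hartz12} settled the conjecture by proving that the
algebraic sum of the Fock spaces over finitely many subspaces of $\C^d$ is
always closed. His proof occupies three sections, and uses Friedrichs angles
together with an analogue of them in the Calkin algebra. See
\cite{SalomonShalit} for a survey, and \cite{Hartz17} for a further use of
this theorem.

Both parts also require passing from an arbitrary isomorphism to one that
preserves the vacuum state. The device for this, now called the disc trick,
appears for a special family in \cite[Section 11]{ShalitSolel}. It was made
general in \cite{DRS}, where the necessary discs are found by iterating the
singular locus of a variety. Later treatments include
\cite{Hartz17,KakariadisShalit}, and \cite{HartzShalit}, which allows infinite
dimensional fibres. A substitute that works in general operator balls was
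recently found in \cite{SSSS}.

We prove both parts, with no tractability assumption, and without using any
result of the papers just cited. The theorems are not new. The main
contribution is the proof of Theorem~\ref{thm:gap}, which replaces both the
case analysis of \cite{DRS} and the angle machinery of \cite{Hartz12}. It
rests on two observations. Projecting a single tensor factor onto the
orthogonal complement of one subspace removes that subspace from the problem,
so that induction applies. The errors made by doing this in the $n$ different
factors are mutually orthogonal, so that their average is $O(1/n)$.

\medbreak
The paper is arranged as follows.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:iso} contains the
isometric classification (Theorem~\ref{thm:isometric}). The plan there is the
established one, and only its execution is shortened. The disc trick becomes
an explicit formula (Proposition~\ref{prop:vacuum}), and a single
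computation of lowest order terms (Proposition~\ref{prop:linear}) produces
the linear maps for both classifications. No singular loci, automorphisms of
the ball, Cartan uniqueness theorem or multiplier extension theorem are
needed.

In Section~\ref{sec:tensor} we prove the estimate for tensor powers of
projections, and deduce that length preserving linear maps act boundedly on
Fock spaces (Theorem~\ref{thm:bounded}). Section~\ref{sec:class} assembles
the classification in the radical case (Theorems~\ref{thm:radical_isometric}
and \ref{thm:algebraic}).

Apart from basic functional analysis and function theory, we use only the
Nullstellensatz, the decomposition of a variety into irreducible components,
and one textbook fact about nonsingular points, stated before
Lemma~\ref{lem:span}.

\section{Notation and preliminaries}\label{sec:def}

\subsection{Subproduct systems and their algebras}

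Inner products are linear in the first variable. A \emph{subproduct system}
$X$ is a sequence of finite dimensional Hilbert spaces with $X(0)=\C$ and
$X(m+n)\subseteq X(m)\otimes X(n)$. Let $p_n$ be the orthogonal projection of
$X(1)^{\otimes n}$ onto $X(n)$, let $\cF_X=\bigoplus_{n\ge0}X(n)$, and let
$\Omega=1\in X(0)$.

For $x\in X(1)^{\otimes n}$, let $S_x$ be the compression to $\cF_X$ of the
operator $y\mapsto x\otimes y$ on the full Fock space over $X(1)$. By the
subproduct condition, the adjoint of the latter operator leaves $\cF_X$
invariant, and vanishes on $\cF_X$ if $x\perp X(n)$. Hence
\[
 S_xS_y=S_{x\otimes y},\qquad S_x=S_{p_nx},\qquad
 S_x\Omega=p_nx,\qquad \|S_x\|\le\|x\| .
\]
Finite sums of operators $S_x$, with $n\ge0$ arbitrary, are called
\emph{polynomials}. The algebra $\cA_X$ is their norm closure. For
$|\lambda|=1$, conjugation by the unitary $\bigoplus_n\bar\lambda^n$ is an
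isometric automorphism $\gamma_\lambda$ of $\cA_X$, and
$\gamma_\lambda(S_\xi)=\bar\lambda S_\xi$ for $\xi\in X(1)$.

An \emph{isomorphism} from $X$ to $Y$ is a sequence of unitaries
$U_n:X(n)\to Y(n)$ such that
\begin{equation}\label{eq:spsiso}
 U_{m+n}\,p_{m+n}(x\otimes y)=p_{m+n}(U_mx\otimes U_ny),
 \qquad x\in X(m),\ y\in X(n).
\end{equation}

\subsection{Relations and their zero sets}

A homogeneous polynomial $q$ of degree $n$ in $d$ noncommuting variables gives
a tensor $q(e)\in(\C^d)^{\otimes n}$, obtained by substituting the standard
basis vectors for the variables. A proper homogeneous ideal $I$ determines the
subproduct system
\[
 X_I(n)=(\C^d)^{\otimes n}\ominus
 \{q(e): q\in I \text{ homogeneous of degree } n\},
\]
and $\cA_I$ means $\cA_{X_I}$. An ideal of $\C[z_1,\ldots,z_d]$ is identified
with its preimage in the free algebra. All ideals below are proper. We write
$V(I)$ for the zero set of $I$ in $\C^d$, and $Z(I)$ for its intersection with
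the closed unit ball.

For any subproduct system $X$, put
\[
 V_X=\{z\in X(1): z^{\otimes n}\in X(n)\text{ for all } n\},\qquad
 Z_X=\{z\in V_X:\|z\|\le1\}.
\]
Then $V_X$ is an algebraic variety which is invariant under scalar
multiplication. Since $q(z)=\ip{q(e),\bar z^{\otimes n}}$, the variety
$V_{X_I}$ is the complex conjugate of $V(I)$. Statements about linear maps
pass from one to the other by conjugating matrix entries.

If $I\subseteq\C[z_1,\ldots,z_d]$ is radical, then by the Nullstellensatz a
polynomial belongs to $I$ exactly when it vanishes on $V(I)$. Taking
orthogonal complements, we find that $X=X_I$ satisfies
\begin{equation}\label{eq:radical}
 X(n)=\spn\{z^{\otimes n}:z\in V_X\},\qquad n\ge0 .
\end{equation}
We call a subproduct system \emph{radical} if it satisfies
\eqref{eq:radical}.

\section{Classification up to isometric isomorphism}\label{sec:iso}

Throughout this section $X$ and $Y$ are arbitrary subproduct systems.

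\subsection{Characters}

We begin with the well known description of the character space
\cite{ShalitSolel}. Recall that a character of a unital Banach algebra has
norm one.

\begin{lemma}\label{lem:characters}
The characters of $\cA_X$ correspond bijectively to the points $z\in Z_X$,
by the formula $\rho_z(S_x)=\ip{x,z^{\otimes n}}$ for
$x\in X(1)^{\otimes n}$. If $\|z\|<1$ and $\nu_z=\sum_n z^{\otimes n}$, then
\begin{equation}\label{eq:kernel}
 T^*\nu_z=\ol{\rho_z(T)}\,\nu_z \quad\text{and}\quad
 \rho_z(T)=\ip{T\Omega,\nu_z},\qquad T\in\cA_X .
\end{equation}
\end{lemma}

\begin{proof}
If $z\in Z_X$ and $\|z\|<1$, then $\nu_z\in\cF_X$ and
$S_x^*\nu_z=\ip{z^{\otimes n},x}\nu_z$. This gives a character $\rho_z$
satisfying \eqref{eq:kernel}. If $\|z\|=1$, the characters $\rho_{tz}$
converge as $t\uparrow1$ on polynomials, hence on all of $\cA_X$, to the
required character.

Conversely, let $\rho$ be a character. There is a unique $z\in X(1)$ with
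$\rho(S_\xi)=\ip{\xi,z}$ for $\xi\in X(1)$, and $\|z\|\le1$. By
multiplicativity, $\rho(S_x)=\ip{x,z^{\otimes n}}$. This vanishes when
$x\perp X(n)$, so $z\in Z_X$.
\end{proof}

Every algebra isomorphism $\varphi:\cA_X\to\cA_Y$ therefore induces a
bijection $\varphi^*:Z_Y\to Z_X$, with
$\rho_z\circ\varphi=\rho_{\varphi^*(z)}$. Explicitly,
\begin{equation}\label{eq:dual}
 \ip{\varphi^*(z),\xi}=\ol{\rho_z(\varphi(S_\xi))},\qquad \xi\in X(1).
\end{equation}
For example, $\gamma_\lambda^*(z)=\lambda z$. Approximating $\varphi(S_\xi)$
by polynomials, we see that for each $z\in Z_Y$ the map
$t\mapsto\varphi^*(tz)$ is a uniform limit of polynomials in $t$ on the closed
unit disc $\ol\D$. So it is continuous on $\ol\D$ and analytic in $\D$. We say
that $\varphi$ \emph{preserves the vacuum} if $\varphi^*(0)=0$.

\subsection{A formula for a vacuum preserving isomorphism}

The next proposition is the disc trick of \cite{ShalitSolel,DRS}. Neither
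composing with two rotations nor locating the discs by the Schwarz lemma is
claimed as new; compare \cite{Hartz17,HartzShalit}. We observe that one
explicit rotation, used twice, does the job.

\begin{proposition}\label{prop:vacuum}
Let $\varphi:\cA_X\to\cA_Y$ be an algebra isomorphism and let
$r=\|\varphi^*(0)\|$. If $|\lambda|=1$ and $\lambda+\bar\lambda=1+r^2$, then
\[
 \psi=\varphi\circ\gamma_\lambda\circ\varphi^{-1}\circ
 \gamma_\lambda\circ\varphi
\]
preserves the vacuum. Such a $\lambda$ exists because $r\le1$, and $\psi$ is
bounded or isometric whenever $\varphi$ is.
\end{proposition}

\begin{proof}
Put $F=\varphi^*$ and $G=F^{-1}=(\varphi^{-1})^*$. We must show that
$F(\lambda G(\lambda F(0)))=0$. This is clear if $r=0$. Otherwise write
$F(0)=ru$ and $G(0)=sv$, where $s>0$ and $u\in Z_X$, $v\in Z_Y$ are unit
vectors.

The function $h(t)=\ip{F(tv),u}$ is bounded by $1$ on $\ol\D$, with $h(0)=r$
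and $h(s)=0$. It is not constant, so $r<1$ by the maximum principle. By
symmetry $s<1$. Let $\mu(t)=(r-t)/(1-rt)$, an involution of $\ol\D$. Then
$\mu\circ h$ fixes $0$ and sends $s$ to $r$, so $r\le s$ by the Schwarz
lemma. By symmetry $r=s$, and the case of equality in the Schwarz lemma gives
$h=\mu$.

Since $|\mu|=1$ on the unit circle and $\|F\|\le1$, the identity
$F(tv)=\mu(t)u$ holds for $|t|=1$, and hence for all $t\in\ol\D$.
Consequently $G(tu)=\mu(t)v$. The choice of $\lambda$ means that
$1-\lambda r^2=\lambda(1-\lambda)$, so
\[
 \lambda G(\lambda F(0))=\lambda\mu(\lambda r)\,v
 =\frac{\lambda r(1-\lambda)}{1-\lambda r^2}\,v=rv=G(0).
\]
Now apply $F$.
\end{proof}

\subsection{The linear part of an isomorphism}

The idea of keeping only the lowest order terms of a vacuum preserving
isomorphism comes from \cite{ShalitSolel,DorOnMarkiewicz}. We need nothing
more than the map that this gives in degree one.

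\begin{proposition}\label{prop:linear}
Let $\psi:\cA_X\to\cA_Y$ be a bounded isomorphism which preserves the vacuum.
Then there is an invertible linear map $A:Y(1)\to X(1)$ such that
\[
 A^{\otimes n}Y(n)=X(n)\ \text{ for all } n,
 \qquad\text{and}\qquad AZ_Y=Z_X .
\]
If $\psi$ is isometric, then $A$ is unitary.
\end{proposition}

\begin{proof}
For $T$ in either algebra, let $T^{(k)}$ be the component of $T\Omega$ of
degree $k$. If $y$ is a vector of degree $m$, then $Ty$ has no components of
degree less than $m$, and its component of degree $m+k$ is $S_{T^{(k)}}y$.
Indeed, this is clear for polynomials, and it passes to norm limits.

Define $L:X(1)\to Y(1)$ by $L\xi=\psi(S_\xi)^{(1)}$, and put $A=L^*$. Then
$\|L\|\le\|\psi\|$. Since $\psi(S_\xi)^{(0)}=\rho_0(\psi(S_\xi))=0$, the
operator $\psi(S_\xi)-S_{L\xi}$ raises degrees by at least two. Taking
products and then linear combinations, we get
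\begin{equation}\label{eq:lowest}
 \psi(S_x)\Omega=p_nL^{\otimes n}x+(\text{terms of degree}>n),
 \qquad x\in X(1)^{\otimes n}.
\end{equation}
If $x\perp X(n)$, then $S_x=0$, and so $L^{\otimes n}x\perp Y(n)$. Thus
$A^{\otimes n}Y(n)\subseteq X(n)$, and in particular $AV_Y\subseteq V_X$.
For $z\in Z_Y$ and $t\in\D$, formulas \eqref{eq:kernel} and \eqref{eq:dual}
give
\[
 \ip{\psi^*(tz),\xi}=\ip{\nu_{tz},\psi(S_\xi)\Omega}=t\ip{Az,\xi}+O(t^2).
\]
As $\|\psi^*(tz)\|\le1$, Cauchy's estimate yields $\|Az\|\le1$. Hence
$AZ_Y\subseteq Z_X$.

By \eqref{eq:lowest}, the identity $\psi(T)^{(1)}=LT^{(1)}$ holds for
polynomials, and so for all $T\in\cA_X$. The inverse of $\psi$ is also bounded
and preserves the vacuum; let $L'$ be its linear part. Taking
$T=\psi^{-1}(S_\eta)$ with $\eta\in Y(1)$ shows that $LL'=1$, and by symmetry
$L'L=1$. The inclusions above, applied to $\psi^{-1}$, now show that they are
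equalities. If $\psi$ is isometric, then $L$ and $L^{-1}$ are both
contractions, so $A$ is unitary.
\end{proof}

This gives the first half of the classification.

\begin{theorem}\label{thm:isometric}
For subproduct systems $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $\cA_X$ and $\cA_Y$ are isometrically isomorphic.
\item There is a unitary $U:X(1)\to Y(1)$ with $U^{\otimes n}X(n)=Y(n)$ for
all $n$.
\item $X$ and $Y$ are isomorphic.
\item $\cA_X$ and $\cA_Y$ are unitarily equivalent, and in particular
completely isometrically isomorphic.
\end{enumerate}
If $X=X_I$ and $Y=X_J$ for homogeneous ideals in the same $d$ variables, then
these conditions hold if and only if a unitary change of variables carries $I$
onto $J$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:vacuum} and \ref{prop:linear} show that (1) implies
(2), with $U=A^{-1}$. Given (2), we have $U^{\otimes n}p_n=p_nU^{\otimes n}$,
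so the unitaries $U_n=U^{\otimes n}|_{X(n)}$ satisfy \eqref{eq:spsiso}. Given
(3), conjugation by $\bigoplus_nU_n$ takes $S_x$ to $S_{U_nx}$ for
$x\in X(n)$, which proves (4). Clearly (4) implies (1). For the last
assertion, extend the map in (2) to a unitary of $\C^d$ and take orthogonal
complements in $(\C^d)^{\otimes n}$.
\end{proof}

\section{Tensor powers of projections and of length preserving maps}
\label{sec:tensor}

\subsection{A lower bound independent of the degree}

The following theorem is the heart of the paper. It concerns linear algebra
only. The reduction in Step 2 is taken from \cite[Section 4]{Hartz12}, and has
a precursor in \cite[Lemma 7.12]{DRS}. The new argument is Step 1.

\begin{theorem}\label{thm:gap}
Let $W_1,\ldots,W_k$ be subspaces of a finite dimensional Hilbert space $H$,
with orthogonal projections $P_1,\ldots,P_k$. There is a constant $c>0$ such
that, for every $n\ge0$,
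\begin{equation}\label{eq:gap}
 c\,\|x\|^2\le\sum_{i=1}^k\|P_i^{\otimes n}x\|^2
 \quad\text{for all } x\in M_n:=W_1^{\otimes n}+\cdots+W_k^{\otimes n}.
\end{equation}
\end{theorem}

\begin{proof}
The positive operator $\Pi_n=\sum_iP_i^{\otimes n}$ has kernel $M_n^\perp$.
So \eqref{eq:gap} says that the nonzero eigenvalues of $\Pi_n$ are at least
$c$. In particular, it holds for each fixed $n$ with a constant depending on
$n$.

We use induction on $k$. For $k=1$, take $c=1$. Let $k\ge2$, and assume the
theorem for all families of $k-1$ subspaces.

\smallbreak
\noindent\textit{Step 1: the case $\bigcap_iW_i=\{0\}$.}
Put $Q_i=1-P_i$. Then $\sum_jQ_j\ge\delta1$ for some $\delta>0$. Let $a>0$ be
a constant which serves in \eqref{eq:gap} for each of the $k$ families
obtained by omitting one subspace. For $1\le m\le n$, define the projection
\[
 R_{i,m}=P_i^{\otimes(m-1)}\otimes Q_i\otimes P_i^{\otimes(n-m)} .
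\]

Let $n\ge1$ and $x\in M_n$. The operator $Q_j\otimes1$, in which $Q_j$ acts on
the first factor, annihilates $W_j^{\otimes n}$. Therefore
\[
 (Q_j\otimes1)x\in H\otimes\sum_{i\ne j}W_i^{\otimes(n-1)} .
\]
Expand this vector in an orthonormal basis of the first factor, and apply the
induction hypothesis to each coefficient. We obtain
\begin{align*}
 a\,\|(Q_j\otimes1)x\|^2
 &\le\sum_{i\ne j}\|(Q_j\otimes P_i^{\otimes(n-1)})x\|^2\\
 &\le\sum_{i=1}^k\|(1\otimes P_i^{\otimes(n-1)})x\|^2
 =\sum_{i=1}^k\|P_i^{\otimes n}x\|^2+\sum_{i=1}^k\|R_{i,1}x\|^2 .
\end{align*}
Averaging over $j$ gives the case $m=1$ of the inequality
\begin{equation}\label{eq:slot}
 \frac{a\delta}{k}\,\|x\|^2\le
 \sum_{i=1}^k\|P_i^{\otimes n}x\|^2+\sum_{i=1}^k\|R_{i,m}x\|^2,
 \qquad x\in M_n .
\end{equation}
Permutations of the tensor factors preserve $M_n$ and commute with each
$P_i^{\otimes n}$, so \eqref{eq:slot} holds for every $m=1,\ldots,n$.

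For fixed $i$, the projections $R_{i,1},\ldots,R_{i,n}$ are mutually
orthogonal, because $P_iQ_i=0$. Thus $\sum_m\|R_{i,m}x\|^2\le\|x\|^2$, and
averaging \eqref{eq:slot} over $m$ yields
\[
 \Big(\frac{a\delta}{k}-\frac kn\Big)\|x\|^2
 \le\sum_{i=1}^k\|P_i^{\otimes n}x\|^2 .
\]
This proves \eqref{eq:gap} with $c=a\delta/(2k)$ for all
$n\ge2k^2/(a\delta)$. Decreasing $c$ takes care of the finitely many remaining
values of $n$.

\smallbreak
\noindent\textit{Step 2: the general case.}
Let $K=\bigcap_iW_i$ and $H'=H\ominus K$, so that $P_i=1_K\oplus P_i'$. The
ranges of the $P_i'$ have zero intersection. By Step 1, the nonzero eigenvalues
of all the operators $\Pi_m'=\sum_i(P_i')^{\otimes m}$, $m\ge0$, have a common
lower bound $c>0$. Expand $H^{\otimes n}=(K\oplus H')^{\otimes n}$ as an
orthogonal sum of $2^n$ tensor products. Each summand reduces $\Pi_n$. On a
summand with $m$ factors $H'$, after reordering the factors, $\Pi_n$ acts as
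$1\otimes\Pi_m'$. So the nonzero eigenvalues of $\Pi_n$ are also at least $c$.
\end{proof}

\begin{remark}
Hartz's theorem \cite{Hartz12} follows at once. The operator
$\bigoplus_n\Pi_n$ is the sum of the projections onto the full Fock spaces
over $W_1,\ldots,W_k$, and by \eqref{eq:gap} its range is the closed subspace
$\bigoplus_nM_n$. Hence the algebraic sum of these Fock spaces is
$\bigoplus_nM_n$.
\end{remark}

\subsection{From varieties to subspaces}

The next lemma is \cite[Proposition 7.6]{DRS}; we prove it by the standard
method of polarization. We use the fact that \emph{the nonsingular points of
an irreducible affine variety over $\C$ form a connected complex submanifold,
which is dense in the variety for the Euclidean topology}
\cite[Chapters 1, 2 and 4]{Mumford}.

\begin{lemma}\label{lem:span}
Let $V$ be an irreducible variety in a finite dimensional Hilbert space, and
let $A$ be a linear map with $\|Az\|=\|z\|$ for all $z\in V$. Then $A$ is
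isometric on $\spn V$.
\end{lemma}

\begin{proof}
Let $N$ be the manifold of nonsingular points of $V$. On $N\times N$, the form
$b(z,w)=\ip{Az,Aw}-\ip{z,w}$ is holomorphic in $z$ and antiholomorphic in $w$.
In local coordinates $(s,t)$ at a point $(z_0,z_0)$, it is a power series in
$s$ and $\bar t$ which vanishes when $s=t$, so all its coefficients are zero.
Therefore $b$ vanishes on $N\times N$ by connectedness, on $V\times V$ by
density, and on $\spn V\times\spn V$ by sesquilinearity.
\end{proof}

We can now pass from Theorem~\ref{thm:gap} to boundedness, along the lines of
\cite[Section 2]{Hartz12}.

\begin{theorem}\label{thm:bounded}
Let $X$ and $Y$ be subproduct systems, with $Y$ radical. Let $A:Y(1)\to X(1)$
be a linear map such that $AV_Y\subseteq V_X$ and $\|Az\|=\|z\|$ for all
$z\in V_Y$. Then $\tilde A=\bigoplus_nA^{\otimes n}|_{Y(n)}$ is a bounded
operator from $\cF_Y$ into $\cF_X$.
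\end{theorem}

\begin{proof}
Let $W_1,\ldots,W_k$ be the linear spans of the irreducible components of
$V_Y$, and keep the notation of Theorem~\ref{thm:gap} and its proof. By
\eqref{eq:radical}, we have $A^{\otimes n}Y(n)\subseteq X(n)$ and
$Y(n)\subseteq M_n$. By Lemma~\ref{lem:span}, $A^{\otimes n}$ is isometric on
each $W_i^{\otimes n}$. Theorem~\ref{thm:gap} allows us to write any
$x\in M_n$ as $x=\Pi_ny=\sum_iP_i^{\otimes n}y$ with $\|y\|\le\|x\|/c$. Then
\[
 \|A^{\otimes n}x\|\le\sum_{i=1}^k\|A^{\otimes n}P_i^{\otimes n}y\|
 =\sum_{i=1}^k\|P_i^{\otimes n}y\|\le\frac kc\,\|x\| .
\]
The bound does not depend on $n$, so $\|\tilde A\|\le k/c$.
\end{proof}

\section{Classification in the radical case}\label{sec:class}

\subsection{Isometric isomorphism}

For radical ideals, Theorem~\ref{thm:isometric} takes a geometric form.

\begin{theorem}\label{thm:radical_isometric}
Let $I$ and $J$ be radical homogeneous ideals in $\C[z_1,\ldots,z_d]$. Then
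$\cA_I$ and $\cA_J$ are isometrically isomorphic, or equivalently completely
isometrically isomorphic, if and only if some unitary of $\C^d$ maps $V(J)$
onto $V(I)$.
\end{theorem}

\begin{proof}
By the Nullstellensatz, such a unitary exists exactly when a unitary change of
variables carries $I$ onto $J$. Apply Theorem~\ref{thm:isometric}.
\end{proof}

\subsection{Algebraic isomorphism}

We come to the second half of the classification, in the general form
established in \cite{Hartz12}.

\begin{theorem}\label{thm:algebraic}
Let $I\subseteq\C[z_1,\ldots,z_d]$ and $J\subseteq\C[z_1,\ldots,z_{d'}]$ be
radical homogeneous ideals. The following are equivalent.
\begin{enumerate}
\item $\cA_I$ and $\cA_J$ are isomorphic as algebras.
\item There are linear maps $A:\C^{d'}\to\C^d$ and $B:\C^d\to\C^{d'}$ which
restrict to mutually inverse bijections between $Z(J)$ and $Z(I)$.
\item $\cA_I$ and $\cA_J$ are similar, and in particular completely boundedly
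isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=X_I$ and $Y=X_J$. By \eqref{eq:radical}, the sets $Z_X$ and $Z_Y$ span
$X(1)$ and $Y(1)$. So, after complex conjugation, (2) is equivalent to
\begin{itemize}
\item[(2$'$)] there is an invertible linear map $A:Y(1)\to X(1)$ with
$AZ_Y=Z_X$.
\end{itemize}

(1)$\Rightarrow$(2$'$). Let $\varphi:\cA_X\to\cA_Y$ be an isomorphism. We
first check that it is bounded. Suppose that $T_n\to0$ and
$\varphi(T_n)\to R$. Then $\rho_z(R)=\lim_n\rho_{\varphi^*(z)}(T_n)=0$ for all
$z\in Z_Y$. By \eqref{eq:kernel}, $R^*$ annihilates every $\nu_z$ with
$z\in V_Y$ and $\|z\|<1$. The closed span of these vectors contains the Taylor
coefficients $z^{\otimes n}$ of $t\mapsto\nu_{tz}$, so it equals $\cF_Y$ by
\eqref{eq:radical}. Thus $R=0$, and $\varphi$ is bounded by the closed graph
theorem. Now Propositions~\ref{prop:vacuum} and \ref{prop:linear} give (2$'$).

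(2$'$)$\Rightarrow$(3). By homogeneity, $AV_Y=V_X$, and neither $A$ on $V_Y$
nor $A^{-1}$ on $V_X$ increases lengths. So both preserve lengths there.
Theorem~\ref{thm:bounded}, applied to $A$ and to $A^{-1}$, shows that
$\tilde A:\cF_Y\to\cF_X$ is bounded and invertible. For $\xi\in X(1)$,
$z\in V_Y$ and $n\ge1$,
\[
 S_\xi^*\tilde A\,z^{\otimes n}=\ip{Az,\xi}\,(Az)^{\otimes(n-1)}
 =\tilde A\,S_{A^*\xi}^*\,z^{\otimes n},
\]
and both operators annihilate $\Omega$. By \eqref{eq:radical} they are equal.
Taking adjoints, we get $\tilde A^*S_\xi(\tilde A^*)^{-1}=S_{A^*\xi}$. Since
$A^*$ maps $X(1)$ onto $Y(1)$, conjugation by $\tilde A^*$ carries $\cA_X$
onto $\cA_Y$.

The implication (3)$\Rightarrow$(1) is trivial.
\end{proof}

The rigidity phenomenon found in \cite[Theorem 8.7]{DRS} follows as well.

\begin{corollary}
In Theorem~\ref{thm:algebraic}, suppose that some irreducible component of
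$V(J)$ spans $\spn V(J)$. This holds if $V(J)$ is irreducible, or if it is a
hypersurface which is not a union of hyperplanes. If $\cA_I$ and $\cA_J$ are
isomorphic, then they are unitarily equivalent.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:span}, the map $A$ in (2$'$) is unitary. Hence so is the
operator $\tilde A^*$ which implements the similarity.
\end{proof}

\end{document}
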